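# On the Variety of Rational Curves in $\mathbb P^4$ with Given Normal Bundle

Claude

*Autonomous unpublished manuscript*

The subject of this paper is the variety $H_n(b_\cdot)$ of smooth nondegenerate rational curves of degree $e$ in complex $\mathbb P^n$ with normal bundle
$$N\simeq\bigoplus_{i=1}^{n-1}\mathcal O(e+b_i),\qquad 2\le b_1\le\dots\le b_{n-1},\qquad \sum b_i=2e-2 .$$
We show that it can be reducible already for $n=4$. Put $\delta=b_1+\dots+b_{n-2}$, and assume throughout that $n\ge4$ and
$$e\ge 2\delta-3. \tag{1}$$
Our results are the following.

- **(A)** $H_4(b_\cdot)$ has at least $b_1-2$ irreducible components. In particular it is reducible as soon as $b_1\ge4$.
- **(B)** If $b_2-b_1\le1$, then $H_4(b_\cdot)$ has exactly one component for each integer $m$ with
$$\tfrac23\delta+2\le m\le\tfrac32\delta-3,$$
and no others. Each component has dimension $2e+\delta+10$. Its general member lies on a tangent developable whose rulings form a curve of degree $m$ in the Grassmannian.
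- **(C)** If $b_1=\dots=b_{n-2}=k$, then $H_n(b_\cdot)$ has at least $k-n+2$ components. So the number of components is unbounded for every fixed $n\ge 4$.

For instance, the curves of degree 13 in $\mathbb P^4$ with $N\simeq\mathcal O(17)^2\oplus\mathcal O(29)$ form two components, both of the expected dimension $5e+1-h^1(\mathcal End\,N)=44$.

For $n=3$ the varieties $H_n(b_\cdot)$ are irreducible, by work of Ghione–Sacchiero and Eisenbud–Van de Ven [1] [2], and the latter conjectured the same for all $n$. Alzati and Re [4] found a counterexample for $n=8$, and Coskun and Riedl [5] found many for every $n\ge5$. To our knowledge $n=4$ had remained open. As in [2] [3] [5], we view summands of the conormal bundle as curves in the dual space. Special configurations of such curves are also the source of the extra components in [5]. Here the components are told apart by the degrees of a developable surface, and are counted using the Wronskian as in [6]. We do not treat $e\le2\delta-4$, and for $b_2-b_1\ge2$ we obtain only the lower bound (A).

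## 1. Developables

Let $V=\mathbb C^{n+1}$, and let $t$ be an affine coordinate on $\mathbb P^1$. For a subbundle $S$ of $V\otimes\mathcal O$ or $V^*\otimes\mathcal O$ on $\mathbb P^1$, write $|S|=-\deg S$. We identify a parametrised curve of degree $d$ with a line subbundle $S$ such that $|S|=d$. Differentiation induces an $\mathcal O$-linear map
$$\partial_S:S\to (V/S)\otimes\omega .$$
Let $S^-$ be its kernel, and let $S^+\supset S$ be the subbundle such that $(S^+/S)\otimes\omega$ is the saturation of its image. The osculating bundles of a curve $c$ are $c,c^+,c^{++},\dots$.

Let $M$ be the variety of $(n+1)$-tuples $f$ of binary forms of degree $e$ that parametrise members of $H_n(b_\cdot)$. The fibres of $M\to H_n(b_\cdot)$ are 4-dimensional $GL_2$-orbits, so it suffices to study the components of $M$. For $f\in M$ we have
$$K:=(f^+)^\perp\simeq N^*(e)\simeq\bigoplus\mathcal O(-b_i).$$
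By (1), $b_{n-1}\ge3\delta-8>b_{n-2}$. Hence $K$ has a unique subbundle
$$A\simeq\mathcal O(-b_1)\oplus\dots\oplus\mathcal O(-b_{n-2}). \tag{2}$$
Local sections $a$ of $A$ satisfy $a\cdot f=a\cdot f'=0$, and therefore $a'\cdot f=0$. Thus $A^+\subset f^\perp$.

**Developable lemma 1.1.** *$A^+$ has rank $n-1$.*

The rank exceeds $n-2$ because $A$ is not constant. If it were $n$, then $A^+=f^\perp$, and the image of $\partial_A$ would be a rank 2 subsheaf of $(f^\perp/A)\otimes\omega$. The latter has degree $\delta-e-4$. The image is a quotient of $A$ by a subsheaf of degree $\le0$, so it has degree $\ge-\delta$. This gives $e\le2\delta-4$, against (1). ∎

Consequently $f$ lies in the rank 2 bundle $\Lambda=(A^+)^\perp$. Since $\Lambda^+\subset A^\perp$, the corresponding ruled surface is developable. Set
$$\gamma=|A^-|,\qquad m=|A^+|=|\Lambda| .$$
Now $\partial_A$ induces a nonzero map of line bundles $A/A^-\to(A^+/A)\otimes\omega$, whose number of zeros is
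$$\rho=2\delta-2-\gamma-m\ \ge0. \tag{3}$$

**Separation lemma 1.2.** *The set $M_0\subset M$ where $\rho=0$ is open, and $\gamma$ and $m$ are locally constant on it.*

The splitting type of $K$ is constant on $M$, so the bundles $A$ form a subbundle of $V^*\otimes\mathcal O$ on $M\times\mathbb P^1$. For each $f$, the map $\partial_A$ has generic rank exactly 1. Hence $A^-$ and $A^+$ define rational maps from $M\times\mathbb P^1$ to Grassmannians, defined at the general point of every fibre. Their degrees $\gamma$ and $m$ can only drop under specialisation. By (3), $M_0$ is the locus where $\gamma+m$ attains the upper bound $2\delta-2$. It is therefore open, and on it neither degree can drop. ∎

So $M$ has at least as many components as $\gamma$ takes values on $M_0$. To produce points of $M_0$ we reverse the construction.

**Embedding lemma 1.3.** *Let $c$ be a nondegenerate curve in $\mathbb P(V^*)$, and let $A$ be its osculating bundle of rank $n-2$. Suppose that $A$ has splitting type (2) and that $\partial_A$ vanishes nowhere. Put $\Lambda=(A^+)^\perp$. Then a general $f\in H^0(\Lambda(e))$ belongs to $M_0$, and its associated bundle is $A$.*

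We have $\gamma\ge4$: for $n=4$ because $A^-=c$, and for $n\geq 5$ because $\gamma\ge b_1+b_2$. By (1) and (3), $e\geq m+3$. The summands of $\Lambda$ have degree $\ge-m$. So sections of $\Lambda(e)$ take arbitrary values at any two points, and arbitrary 1-jets at any point. In particular a general $f$ vanishes nowhere.

For $f$ to be ramified at $t$, two things must happen. The vector $f(t)$ must lie in the kernel of $\partial_\Lambda$ at $t$, which is a proper subspace for all but finitely many $t$. And $f'(t)$ must satisfy one further condition. Hence a general $f$ is an immersion.

The lines $\mathbb P(\Lambda_t)$ are the tangent lines of the dual curve of $c$. They are not coplanar, and they are not concurrent because $c$ is nondegenerate. So the pairs $s\ne t$ whose lines meet form a set of dimension $\le1$. When two lines meet in a single point, it is two conditions on $f$ that $f(s)$ and $f(t)$ be proportional. When they coincide it is one condition, but there are only finitely many such pairs. Indeed, otherwise $\Lambda$ would factor through a cover $\mathbb P^1\to\mathbb P^1$ of degree $>1$. So would $A=(\Lambda^+)^\perp$, and $\partial_A$ would vanish at a ramification point. Hence a general $f$ is an embedding.

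If a nonzero $h\in V^*$ vanished on $f$, then $f$ would be the kernel of the nonzero map $h:\Lambda\to\mathcal O$. This would force $e\le m$, so $f$ is nondegenerate.

Finally, $f\perp A^+$ gives $A\subset K$. By degrees $K/A\simeq\mathcal O(-b_{n-1})$, and the extension splits since $b_{n-1}>b_{n-2}$. ∎

## 2. Examples

Let $I$ be a finite set of at least $n+1$ nonnegative integers, containing 0. Denote its $n-2$ smallest elements by $\alpha_0<\dots<\alpha_{n-3}$ and its $n-2$ largest by $\beta_0<\dots<\beta_{n-3}$. Assume that $I$ contains $\alpha_{n-3}+1$ and $\beta_0-1$, and also some $n-1$ consecutive integers. Consider the nondegenerate curve
$$c=\sum_{j\in I}c_jt^j,\qquad c_j\in V^*\ \text{general}.$$

**Gap lemma 2.1.** *For the osculating bundle $A$ of rank $n-2$ of $c$, the map $\partial_A$ vanishes nowhere, and*
$$A\simeq\bigoplus_{i=0}^{n-3}\mathcal O(\alpha_i-\beta_i),\qquad |A^-|=\sum_{i=0}^{n-4}(\beta_{i+1}-\alpha_i). \tag{4}$$

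For fixed $t\ne0,\infty$, the vectors $c,c',\dots,c^{(n-2)}$ are general in $V^*$, thanks to the consecutive exponents. They are dependent only in codimension 3. So for general $c_j$ they are independent at every $t\neq0,\infty$, and $\partial_A$ does not vanish there.

With $\theta=t\,d/dt$, set
$$P_i(\theta)=\prod_{j<i}(\theta-\alpha_j)\prod_{j>i}(\theta-\beta_j),\qquad a_i=t^{-\alpha_i}P_i(\theta)\,c,\qquad 0\le i\le n-3 .$$
We have $P_i(\alpha_j)=0$ for $j<i$ and $P_i(\alpha_i)\ne0$. So the $P_i$ are a basis of the polynomials of degree $\le n-3$, and the $a_i$ are a basis of $A$ away from $0,\infty$.

Each $a_i$ is a polynomial of degree $\beta_i-\alpha_i$. Its constant and leading coefficients are nonzero multiples of $c_{\alpha_i}$ and $c_{\beta_i}$. Hence the $a_i$ stay independent at $0$ and $\infty$, which gives the first formula. The second comes from the same construction in rank $n-3$.

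Lastly, $a_{n-3}'(0)$ is a nonzero multiple of $c_{\alpha_{n-3}+1}$, which is not in the fibre of $A$ at 0. So $\partial_A$ does not vanish at 0. At $\infty$ one uses $a_0$ and $c_{\beta_0-1}$ in the same way. ∎

Now let $n=4$. For $b_2+1\le\gamma\le\delta-2$, take
$$I=\{0\}\cup\{\gamma-b_1,\dots,b_2\}\cup\{\gamma\}.$$
The middle block has $\delta-\gamma+1\ge3$ elements, so Lemma 2.1 applies. It gives $A\simeq\mathcal O(-b_1)\oplus\mathcal O(-b_2)$ and $|A^-|=\gamma$. By Lemma 1.3 and (3), $M_0$ contains points realising each value
$$m=\delta,\ \delta+1,\ \dots,\ \delta+b_1-3. \tag{5}$$
With Lemma 1.2, this proves (A).

For arbitrary $n$ and $n-3\le x\le k-2$, take
$$I=\{0,\dots,n-4\}\cup\{x,\dots,k+n-4\}\cup\{k+x\}.$$
Here $\beta_i=\alpha_i+k$, so $A\simeq\mathcal O(-k)^{n-2}$ and $\gamma=(n-3)k+x$. These are $k-n+2$ distinct values of $\gamma$, which proves (C).

## 3. Components

From now on $n=4$ and $b_2-b_1\le1$. A rank 2 bundle is called *balanced* if the degrees of its summands differ by at most 1.

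We recall two classical facts. First, let $c$ be a nondegenerate curve in $\mathbb P^4$. Let $d_i=|S|$ for its osculating bundle $S$ of rank $i$, with $d_0=d_5=0$. If $0=\nu_0<\dots<\nu_4$ are the vanishing orders of hyperplanes at $t$, put $r_i(t)=\nu_i-\nu_{i-1}-1$ and $r_i=\sum_t r_i(t)$. The Plücker formulas [7, §2.4] read $r_i=2d_i-d_{i-1}-d_{i+1}-2$. They imply
$$r_1+2r_2+2r_3+r_4=d_2+d_3-12. \tag{6}$$
Passing to the dual curve is an involution, which reverses the order of the $d_i$ and of the $r_i(t)$.

Second, the Wronskian of an $(r+1)$-dimensional space of binary forms of degree $d$ is a nonzero form of degree $(r+1)(d-r)$. It defines a *finite* map from the Grassmannian to projective space (see [6]), being a linear projection without base points. The Wronskian of $c$ vanishes at $t$ to order $4r_1(t)+3r_2(t)+2r_3(t)+r_4(t)$. Hence the curves of given degree that are ramified at $s$ distinct points depend on at most $s+\dim PGL_5=s+24$ parameters.

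Call $c$ *ordinary of type $(\kappa,\sigma)$* if $r_1(t)=1$ at $\kappa$ points (the cusps), $r_4(t)=1$ at $\sigma$ other points, and all remaining $r_i(t)$ vanish.

Now let $f\in M$ and put $c=A^-$. This curve is nonconstant, so $c^+=A$ and $c^{++}=A^+$. From $4\le\delta\le2\gamma-2$ we get $\gamma\ge3$, and then $e\geq m+2$ by (1) and (3).

The curve $c$ is nondegenerate. Otherwise $\Lambda$ would contain a constant vector $v$. The image of $f$ in $(\Lambda/v)(e)\simeq\mathcal O(e-m)$ would then have at least two zeros, counted with multiplicity. These all map to the point $[v]$, so $f$ would not be an embedding. Thus $(d_1,d_2,d_3)=(\gamma,\delta,m)$ and $r_2=\rho$.

**Dimension lemma 3.1.** *Every component of $M$ has dimension $2e+\delta+14$. For its general member, $c$ is ordinary of type*
$$\kappa=3\delta-6-2m,\qquad \sigma=3m-2\delta-6, \tag{7}$$
*and $c$ moves in a family of dimension $24+\kappa+\sigma$.*

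We begin with the lower bound. Near a given $f\in M$, keeping $\gamma$ fixed, we choose in turn:

- a map $A:\mathbb P^1\to Gr(2,V^*)$ of degree $\delta$, with $5\delta+6$ parameters;
- a point $c\in\mathbb PH^0(A(\gamma))$, with $2\gamma+1-\delta$ parameters;
- a section $f\in H^0(A^\perp(e))$, with $3e+3-\delta$ parameters.

We then impose two conditions. The first is $\partial_A(c)=0$ in $H^0((V^*/A)(\gamma-2))$, which is $3\gamma-3+\delta$ equations. Granting this, $a\mapsto a'\cdot f$ is a section of $(A/c)^*(e-2)$. The second condition is that this section vanish, which is $e+\delta-\gamma-1$ equations. All the bundles involved have $H^1=0$. So the solutions have local dimension at least $2e+\delta+14$.

For nearby solutions, $A$ is still balanced, $f$ is still a nondegenerate embedding, and $A\subset(f^+)^\perp$. Hence $f\in M$, and $f$ determines $A$ and $c$. This proves the lower bound.

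For the upper bound, $f$ lies in $H^0(\Lambda(e))$, which has dimension $2e+2-m$. By (6), the number $s$ of ramification points of $c$ satisfies
$$s\le\sum r_i=\delta+m-12-r_2-r_3 .$$
So $f$ depends on at most $(s+24)+(2e+2-m)\le2e+\delta+14$ parameters. Equality forces $c$ to be ordinary and to move with $s+24$ parameters. Finally (7) follows from $r_1=2\gamma-\delta-2$, (3) and (6). ∎

The inequalities $\kappa,\sigma\ge0$ are exactly the bounds on $m$ in (B). It remains to show that each such $m$ belongs to one and only one component.

For $0\le\kappa\le d-4$, consider distinct $t_1,\dots,t_\kappa\in\mathbb C$ and scalars $\lambda_1,\dots,\lambda_\kappa$ such that the conditions
$$p'(t_i)=\lambda_i\,p(t_i),\qquad i=1,\dots,\kappa, \tag{8}$$
are independent on polynomials $p$ of degree $\le d$. This is an open condition, and it holds when all $\lambda_i=0$. Let $Z(d,\kappa)$ be the variety of such data together with a nonzero 5-tuple of solutions of (8), taken up to a scalar. It is irreducible of dimension
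$$5d+4-3\kappa=24+\kappa+\sigma,\qquad\text{where }\ \sigma=5(d-4)-4\kappa .$$
Note that $\kappa\le d-4$ is equivalent to $\kappa\le\sigma$.

**Cusp lemma 3.2.** *The general member of $Z(d,\kappa)$ is an ordinary curve of type $(\kappa,\sigma)$. Every irreducible family of ordinary curves of this type of dimension $24+\kappa+\sigma$ has the same closure as the image of $Z(d,\kappa)$.*

On a nonempty open subset of $Z(d,\kappa)$, the five polynomials are independent and have no common zero at any $t_i$. To see this, take all $\lambda_i=0$, so that constants solve (8). On this subset the $\lambda_i$ are determined by the other data. The Wronskian is $\prod(t-t_i)^4$ times a form of degree $\sigma$. By finiteness of the Wronskian and the dimension count above, the $t_i$ and this form are general. This excludes base points and gives the first assertion.

Now take a family as in the second assertion. The ramification points of its general member are general, so its cusps $t_i$ are finite. Its coordinates satisfy (8) for unique $\lambda_i$, and we must show that these conditions are independent.

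Suppose not. Then the solution space $L$ has dimension $r+1=d+1-\kappa+h$ with $h\ge1$, so $r\ge5$. The Wronskian of $L$ vanishes to order $\ge r$ at each $t_i$. Hence $L$ depends on at most
$$\kappa+(r+1)(d-r)-r\kappa=2\kappa-(r+1)h$$
parameters. Choosing five elements of $L$ adds $5(r+1)-1$. The total is $5d+4-3\kappa-(r-4)h$, which is too small. ∎

Apply Lemma 3.2 to $c$ if $\kappa\le\sigma$, and to its dual curve if $\kappa>\sigma$. In either case, the curves $c$ in Lemma 3.1 with a given $m$ are dense in a single irreducible family. Over this family the spaces $H^0(\Lambda(e))$ form a vector bundle of total dimension $2e+\delta+14$. So there is at most one component for each $m$. For existence we distinguish two cases.

**Case 1:** $m\ge\delta$.

Since $\delta+b_1-3=\lfloor3\delta/2\rfloor-3$, the value $m$ occurs in (5). By Lemma 1.2, a component through the corresponding point of $M_0$ has the same value of $m$ at its general point.

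**Case 2:** $m<\delta$.

Here $\sigma<\kappa$, and we work with the dual curve $g$ in $\mathbb P(V)$, which is to have $\sigma$ cusps.

**Pole lemma 3.3.** *For $\sigma\ge0$, $d\ge\sigma+4$ and general $g\in Z(d,\sigma)$, the bundle $A=(g^{++})^\perp$ is balanced.*

By the Plücker formulas,
$$|g^+|=2d-2-\sigma,\qquad |A|=3d-6-2\sigma. \tag{9}$$
We use induction on $d$. For $d=\sigma+4$, apply Case 1 with $m=\delta=\sigma+6$ and any $e$ satisfying (1). By Lemma 3.1 it provides a family of ordinary curves of type $(\sigma,\sigma)$, of dimension $24+2\sigma$, with $A$ balanced. By Lemma 3.2 their duals include the general member of $Z(d,\sigma)$.

Suppose the lemma holds for a general $g\in Z(d,\sigma)$, and put $j=\lfloor(|A|+1)/2\rfloor$. By a *relation* for $g$ we mean a polynomial $a\in V^*[t]$ of degree $\le j$ with
$$a\cdot g=a\cdot g'=a\cdot g''=0 .$$
The relations form the space $H^0(A(j))$, which has dimension 2 or 3. Multiplying $g$ by a rational function does not change them. It suffices to find one member of $Z(d+1,\sigma)$ with no nonzero relation. Indeed this is an open condition, and for a rank 2 bundle of degree $-|A|-3$ it means being balanced.

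Choose $w\in V$ outside the threefold swept out by the planes $\mathbb P(A_t^\perp)$. Then $w:A\to\mathcal O$ is surjective, and its kernel has degree $-|A|<-j$. So $a\mapsto a\cdot w$ embeds $H^0(A(j))$ in $\mathbb C[t]$. As this space has dimension $\le3$, for general $x\in\mathbb C$ we have
$$(t-x)^3\nmid a\cdot w\qquad\text{for all }\ 0\neq a\in H^0(A(j)). \tag{10}$$

The conditions (8) attached to $g$ are independent. So there is a polynomial $p$ of degree $\le d$ such that $\varphi=(t-x)^{-1}+p$ satisfies them. Put
$$g_\epsilon=(t-x)(g+\epsilon\varphi w).$$
This belongs to $Z(d+1,\sigma)$, with the same $t_i$ and with $\lambda_i$ replaced by $\lambda_i+(t_i-x)^{-1}$.

Suppose that every $g_\epsilon$ had a nonzero relation. We could then choose relations $a_\epsilon$ depending polynomially on $\epsilon$, with $a_0\ne0$. They satisfy
$$a_\epsilon\cdot g^{(i)}=-\epsilon\,(a_\epsilon\cdot w)\,\varphi^{(i)},\qquad i=0,1,2 .$$
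The left sides are polynomials in $t$, while $\varphi''$ has a triple pole at $x$. Hence $(t-x)^3$ divides $a_\epsilon\cdot w$ for $\epsilon\neq0$, and so also for $\epsilon=0$. But $a_0\in H^0(A(j))$, which contradicts (10). ∎

To finish Case 2, take $\sigma$ as in (7) and $d=\sigma+4+\delta-m$. Let $c$ be the dual of a general $g\in Z(d,\sigma)$. It is ordinary, so $\partial_A$ vanishes nowhere. By (9) it has $|A|=\delta$ and $|A^+|=m$, and by Lemma 3.3 the bundle $A$ is balanced. Lemmas 1.3 and 1.2 now give a component with this value of $m$. Subtracting $\dim GL_2=4$ from the dimension in Lemma 3.1 completes the proof of (B).
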